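\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\oo{\mathcal O}
\newcommand\HH{\mathcal H}
\newcommand\MM{\mathcal M}
\newcommand\GG{\mathcal G}

\title{Completeness and Hodge numbers of Tonoli's Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all values of the number $k$ of special fibers for which Tonoli's construction gives smooth Calabi--Yau threefolds of degree $17$ in $\PP^6$. We prove that the three resulting families are locally complete, with Hodge numbers $(1,23)$, $(1,23)$ and $(2,24)$, as predicted by G.~and M.~Kapustka. We also classify all Calabi--Yau threefolds of degrees $15$ and $16$ in $\PP^6$.
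\end{abstract}
\maketitle

\section{Introduction}

By a Calabi--Yau threefold we mean a smooth complex projective threefold with $K_X=0$ and $h^1(\oo_X)=0$. By a theorem of Walter \cite{Wa}, such a threefold in $\PP^6$ has a resolution
\begin{equation}\label{pf}
0\to\oo_{\PP^6}(-7)\to E^*(-4)\xrightarrow{\ \sigma\ }E(-3)\to\mathcal I_X\to0 .
\end{equation}
Here $E$ is a vector bundle of odd rank, $\sigma\in H^0(\bigwedge^2E(1))$, and $X=\Pf(\sigma)$ is defined by the submaximal Pfaffians of $\sigma$. Tonoli \cite{To} (see also \cite{ST}) used this to construct examples of degrees $12\le d\le17$, with three families in degree $17$. G.~and M.~Kapustka \cite{KK2} proved that there is only one family in each of the degrees $12$, $13$ and $14$. As far as we know, the classification has stopped there; see \cite[\S3]{Kan} for a recent account.

We recall the construction in degree $17$. Let $V=H^0(\oo_{\PP^6}(1))$ and let $W$ be a vector space of dimension $3$. A subspace $L\in G(16,W\otimes V)$ defines a map $L\otimes\oo_{\PP^6}\to W\otimes\oo_{\PP^6}(1)$. When this map is surjective, its kernel $E_L$ is a bundle of rank $13$. The intersection of $\PP(L)$ with the Segre variety projects to the plane $\PP(W)$, and the fiber over $[w]$ is the projectivization of
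\[
U_w=\{u\in V\mid w\otimes u\in L\}.
\]
The expected fiber is a line, and a larger fiber is called \emph{special}. Tonoli's construction takes place in the open set
\[
\mathcal U=\{L\in G(16,W\otimes V)\mid \text{there are finitely many special fibers, and all are planes}\}.
\]
We denote by $\MM_k\subset\mathcal U$ the locus with $k$ special fibers, counted with multiplicity as in Section \ref{sec17}. Tonoli found smooth Pfaffian threefolds for $k=8,9,11$.

The main theorem of \cite{KK1} describes dense open subsets of these three loci by means of graphs of maps $\PP^2\dashrightarrow\PP^6$. It leads to the lower bounds $h^{1,2}\ge23,23,24$, and so to $h^{1,1}\ge2$ for $k=11$. The authors conjecture that the family with $k=11$ is locally complete, with $(h^{1,1},h^{1,2})=(2,24)$, and they expect $h^{1,1}=1$ for the other two. Our main result covers every $k$ and every point of $\mathcal U$, and confirms these predictions. We write $\HH_d$ for the Hilbert scheme of smooth Calabi--Yau threefolds of degree $d$ in $\PP^6$.

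\begin{thm}\label{main}
With the notation above, the following holds.
\begin{enumerate}
\item Each nonempty $\MM_k$ is irreducible, and $\MM_k$ is empty unless $k\le11$ or $k=15$. Moreover, $h^0(\bigwedge^2E_L(1))=k$ for every $L\in\MM_k$ for which $E_L$ is defined.
\item If $L\in\MM_k$ and some section of $\bigwedge^2E_L(1)$ defines a smooth threefold, then $k\in\{8,9,11\}$.
\item For $k=8,9,11$, the smooth threefolds so obtained form dense open subsets $\HH(k)$ of three distinct connected components of $\HH_{17}$. Their invariants are
\[
\begin{array}{|c|c|c|c|}
\hline
k&\dim\HH(k)&h^{1,1}&h^{1,2}\\ \hline
8&71&1&23\\
9&71&1&23\\
11&72&2&24\\ \hline
\end{array}
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The three Tonoli families of degree $17$ are locally complete. Every member of the family with $k=11$ has Picard group of rank exactly $2$.
\end{cor}

The failure of the construction for $k\le7$ and $k=10$ is reported in \cite{KK1}. Part (2) proves it for all $L$ and all sections. The equality $h^0=k$ was previously obtained for general $L$ by a computer calculation.

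To prove completeness we show that \emph{every} Calabi--Yau threefold of degree $d\ge15$ in $\PP^6$ comes from the kernel of a matrix of linear forms, with no maximal rank assumption. This also gives our second result.

\begin{thm}\label{low}
The schemes $\HH_{15}$ and $\HH_{16}$ are irreducible, of dimensions $88$ and $79$. Consequently, every nondegenerate Calabi--Yau threefold of degree at most $16$ in $\PP^6$ is a deformation of Tonoli's example of the same degree.
\end{thm}

We take the existence of smooth members of the families from \cite{To} and \cite{KK1}. Nothing else in the paper relies on a computer. In degree $17$ our classification is restricted to the open set $\mathcal U$, and Section \ref{secprob} states what remains open.

The paper is organized as follows. Section \ref{secprel} collects known facts and a criterion for a Pfaffian variety to be singular. In Section \ref{secfam} we parameterize $\HH_d$ by Pfaffians and express $H^0(\bigwedge^2E(1))$ in terms of a sheaf on $\PP(W)$. Theorem \ref{low} is proved in Section \ref{seclow}, and Theorem \ref{main} in Section \ref{sec17}.

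\section{Preliminaries}\label{secprel}

Let $X\subset\PP^6$ be a Calabi--Yau threefold of degree $d\ge15$. By \cite[\S1 and Prop.~2.1]{KK2}, it is nondegenerate and linearly normal, and it lies on no quadric. The Riemann--Roch theorem and the double point formula give (see \cite{To,KK2})
\begin{equation}\label{num}
h^0(\oo_X(2))=d+14,\qquad 2\bigl(h^{1,1}(X)-h^{1,2}(X)\bigr)=-d^2+49d-588 .
\end{equation}
The deformation space $\mathrm{Def}(X)$ is smooth of dimension $h^{1,2}(X)$ by the Bogomolov--Tian--Todorov theorem. The groups $H^0(T_X)$, $H^1(\oo_X)$, $H^2(\oo_X)$ and $H^1(\oo_X(1))$ vanish. Hence the map of germs $(\HH_d,X)\to\mathrm{Def}(X)$ is smooth of relative dimension $\dim\mathrm{PGL}_7$. In particular $\HH_d$ is smooth and
\begin{equation}\label{hilb}
\dim_X\HH_d=h^{1,2}(X)+48 .
\end{equation}

Let $W$ and $L$ be vector spaces. We call a linear map $\lambda\colon L\to W\otimes V$ \emph{admissible} if the induced map $L\otimes\oo\to W\otimes\oo(1)$ on $\PP^6$ is surjective, and we then denote its kernel by $E_\lambda$. Points of $\PP^6$ are represented by vectors $x\in V^*$. The fiber of $E_\lambda^*$ at $x$ is the quotient of $L^*$ by the image of $W^*\otimes x$. A section $\sigma$ of $\bigwedge^2E_\lambda(1)$ is an element of $\bigwedge^2L\otimes V$, that is, a skew form $\sigma(x)$ on $L^*$ depending linearly on $x$.

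\begin{lemm}\label{sing}
Suppose that $E_\lambda$ has odd rank. Let $\xi,\xi'\in L^*$ lie in the kernel of $\sigma(x)$ and be independent in the fiber of $E_\lambda^*$ at $x$. If $\sigma(y)(\xi,\xi')=0$ for all $y\in V^*$, then $\Pf(\sigma)$ is not a smooth threefold.
\end{lemm}
\begin{proof}
The corank $m$ of $\sigma(x)$ on the fiber of $E_\lambda^*$ is odd, so $m\ge3$. After splitting off the nondegenerate part, $\Pf(\sigma)$ is defined near $x$ by the submaximal Pfaffians of a skew $m\times m$ matrix vanishing at $x$. The linear part of this matrix is the restriction of $\sigma(y)$ to the kernel. If $m\ge5$, all the equations vanish to order two. If $m=3$, the equations are the three entries, and in a suitable basis one of them has no linear part. In both cases the tangent space to $\Pf(\sigma)$ at $x$ has dimension at least $4$.
\end{proof}

\section{Families of Pfaffian varieties}\label{secfam}

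\subsection{The Hilbert scheme}
Fix $d\ge15$ and vector spaces $W$ and $L$ of dimensions
\[
q=d-14,\qquad p=3q+7 .
\]
Let $\mathcal P_d$ be the reduced scheme of pairs $(\lambda,\sigma)$ such that $\lambda$ is admissible, $\sigma\in H^0(\bigwedge^2E_\lambda(1))$, and $\Pf(\sigma)$ is a smooth threefold. We do not require $\lambda$ to be injective.

\begin{prop}\label{param}
The assignment $(\lambda,\sigma)\mapsto X=\Pf(\sigma)$ is an open surjective morphism $\mathcal P_d\to\HH_d$. Its fibers are the orbits of $\GL(W)\times\GL(L)$, and they have dimension $q^2+p^2$. Moreover, $\ker\lambda\simeq H^0(\mathcal I_X(3))$.
\end{prop}

The proof applies the symmetrization argument of Buchsbaum and Eisenbud \cite{BE} to the section ring, in the spirit of \cite{Ca} and \cite{Wa}.

\begin{proof}
\emph{Step 1: the resolution of the section ring.}
Let $X\in\HH_d$, $S=\operatorname{Sym}V$ and $A=\bigoplus_nH^0(\oo_X(n))$. We have $H^i(\oo_X(n))=0$ for $i=1,2$ and all $n$. So $A$ is a Cohen--Macaulay $S$-module, and $\Ext^3_S(A,S(-7))\simeq A$. Its minimal free resolution $F$ therefore has length $3$ and satisfies $F_{3-i}\simeq F_i^*(-7)$.

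The map $S\to A$ is bijective in degrees $\le1$. In degree $2$ it is injective, with cokernel of dimension $q$. It follows that $F_1$, $F_2$, $F_3$ are generated in degrees at least $3$, $4$, $5$ respectively. By duality, $F_0$ and $F_1$ are generated in degrees at most $2$ and $3$. Thus $F$ has the form
\begin{equation}\label{res}
0\to S(-7)\oplus W^*\otimes S(-5)\to L^*\otimes S(-4)\to L\otimes S(-3)\xrightarrow{(\psi,\lambda)}S\oplus W\otimes S(-2).
\end{equation}
The equality $\dim L=3q+7$ expresses the vanishing of the first Chern class of $\oo_X$ on $\PP^6$. The cokernel of $\lambda$ is $\coker(S\to A)$, which has finite length, so $\lambda$ is admissible. Reading \eqref{res} in degree $3$ gives $\ker\lambda\simeq H^0(\mathcal I_X(3))$.

The degree zero endomorphisms of $A$ are scalars, and there are no nonzero maps $F_i\to F_{i+1}$ of degree zero. Hence
\begin{equation}\label{simple}
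\text{every degree zero endomorphism of the complex $F$ is a scalar.}
\end{equation}

\emph{Step 2: skew symmetry.}
Lift the product of $A$ to a chain map $\operatorname{Sym}^2F\to F$. This is a graded commutative product on $F$ satisfying the Leibniz rule. By \eqref{simple}, the element $1\in F_0$ acts as the identity. Let $\varepsilon\colon F_3\to S(-7)$ represent a nonzero element of degree zero of $\Ext^3_S(A,S(-7))$. Up to signs, the pairings $(f,g)\mapsto\varepsilon(fg)$ define a chain map with components $F_i\to F_{3-i}^*(-7)$. It lifts a nonzero scalar endomorphism of $A$, so it is an isomorphism.

For $f,g\in F_2$ we have $fg=0$, and hence $(\partial f)g+(\partial g)f=0$. The middle map of \eqref{res} thus becomes a skew matrix $\sigma$, and the left map becomes the transpose of $(\psi,\lambda)$. Since $\lambda\sigma=0$, we have $\sigma\in H^0(\bigwedge^2E_\lambda(1))$. Sheafifying and cancelling the terms with $W$ and $W^*$, we obtain an exact sequence \eqref{pf} with $E=E_\lambda$. So $X=\Pf(\sigma)$ by \cite{BE}.

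The same construction works over the local ring of $\HH_d$ at $X$. Indeed, the section ring of the universal family is flat and commutes with base change. Its minimal resolution therefore lifts \eqref{res}, and the chain map above is an isomorphism by Nakayama's lemma. We obtain a morphism from a neighborhood of $X$ to $\mathcal P_d$ which is a section of $\Pf$.

\emph{Step 3: the fibers.}
Conversely, let $(\lambda,\sigma)\in\mathcal P_d$ and $X=\Pf(\sigma)$. The bundle $E_\lambda$ has rank $2q+7$ and $c_1=-q$, so the Pfaffian resolution of $X$ is \eqref{pf}. Since $H^1(\oo(2))=0$, the map $E_\lambda\to\oo(3)$ extends to a map $\psi\colon L\otimes\oo\to\oo(3)$. The complex \eqref{res} with differentials $(\psi,\lambda)^T$, $\sigma$, $(\psi,\lambda)$ sheafifies to a resolution of $\oo_X$. Line bundles on $\PP^6$ have no intermediate cohomology, so this complex is the minimal resolution of the section ring of $X$. It shows that $X$ is a Calabi--Yau threefold of degree $q+14$.

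Suppose that $(\lambda',\sigma')$ defines the same $X$. The identity of $A$ lifts to an isomorphism $u\colon F\to F'$ of the two self-dual complexes. Its component $u_0$ preserves the summand $S$ and so acts on $W$. By \eqref{simple}, $u^Tu$ is a scalar, and we rescale $u$ to make it $1$. Then $u$ gives an element of $\GL(W)\times\GL(L)$ carrying $(\lambda,\sigma)$ to $(\lambda',\sigma')$.

If $(a,b)$ fixes $(\lambda,\sigma)$, then $b$ and $(b^T)^{-1}$ form an automorphism of the map $F_2\to F_1$. It extends to the kernel $F_3$, and by transposition to $F_0$. Now \eqref{simple} gives $b=\pm1$, and then $a=b$. So the stabilizers are finite.

Finally, translating the local sections of Step 2 by the group gives a local section through every point of $\mathcal P_d$. Hence $\Pf$ is open.
\end{proof}

\subsection{Sections of $\bigwedge^2E(1)$}
Let now $L\subset W\otimes V$ be a subspace of any dimension, and let $R=L^\perp\subset W^*\otimes V^*$. As in \cite[\S5]{KK1}, we consider on the space $\PP(W)$ of lines in $W$ the sheaf
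\[
G_L=\coker\bigl(\mu\colon R\otimes\oo_{\PP(W)}(-1)\to V^*\otimes\oo_{\PP(W)}\bigr).
\]
Its fiber at $[w]$ is $U_w^*$. The inclusion of $L$ is admissible exactly when $R$ contains no tensor of rank one, and we then write $E_L$ for the associated bundle. If $\dim W=2$, admissibility says that $\mu$ is injective at every point.

\begin{lemm}\label{sections}
Suppose that $L$ is admissible, that $\dim W\in\{2,3\}$, and that $\mu$ is injective on the fibers outside a finite set. Then
\[
\textstyle H^0(\bigwedge^2E_L(1))\simeq H^0(\bigwedge^3G_L(2))^*,\qquad H^0(E_L(1))\simeq H^0(\bigwedge^2G_L(1))^* .
\]
Here and below, twists are applied after taking exterior powers.
\end{lemm}
\begin{proof}
The bundle $E_L$ is the intersection of $L\otimes\oo$ and $W\otimes\Omega^1(1)$ in $W\otimes V\otimes\oo$. On $\PP^6$ we have $H^0(\Omega^2(3))=\bigwedge^3V$ and $H^0((S^2\Omega^1)(3))=0$. So the sections of $\bigwedge^2(W\otimes\Omega^1(1))\otimes\oo(1)$ are the tensors $\tau\in S^2W\otimes\bigwedge^3V$, acting by
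\begin{equation}\label{tau}
\sigma_\tau(x)(a\otimes y,\,b\otimes z)=\tau(ab\otimes x\wedge y\wedge z),\qquad a,b\in W^*,\quad x,y,z\in V^*.
\end{equation}
Such a section belongs to $\bigwedge^2E_L(1)$ if and only if $R$ lies in the kernel of every $\sigma_\tau(x)$. Hence $H^0(\bigwedge^2E_L(1))$ is dual to the cokernel of
\begin{equation}\label{mult}
\textstyle R\otimes\bigwedge^2V^*\otimes W^*\longrightarrow\bigwedge^3V^*\otimes S^2W^* .
\end{equation}

Consider the third exterior power of the two-term complex $\mu$, twisted by $\oo(2)$ and placed in degrees $-3,\dots,0$:
\[
\textstyle K\colon\quad S^3R\otimes\oo(-1)\to S^2R\otimes V^*\otimes\oo\to R\otimes\bigwedge^2V^*\otimes\oo(1)\to\bigwedge^3V^*\otimes\oo(2).
\]
Its terms have no higher cohomology, so $\mathbb H^0(K)$ is the cokernel of \eqref{mult}. On the other hand, the cohomology sheaf of $K$ in degree $0$ is $\bigwedge^3G_L(2)$. The other cohomology sheaves vanish where $\mu$ is the inclusion of a subbundle, so they have finite support. Therefore $\mathbb H^0(K)=H^0(\bigwedge^3G_L(2))$.

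The second isomorphism is obtained in the same way, from $H^0(W\otimes\Omega^1(2))=W\otimes\bigwedge^2V$ and the complex $S^2R\otimes\oo(-1)\to R\otimes V^*\otimes\oo\to\bigwedge^2V^*\otimes\oo(1)$.
\end{proof}

\section{Calabi--Yau threefolds of degrees $15$ and $16$}\label{seclow}

In these degrees $h^0(\bigwedge^2E_\lambda(1))$ turns out to be the same for all admissible $\lambda$. An instance of this constancy was used for surfaces in \cite[\S3]{KK3}.

\begin{proof}[Proof of Theorem \ref{low}]
Let $d=15$, so that $q=1$ and $p=10$. An admissible $\lambda\colon L\to V$ is surjective, and $E_\lambda\simeq\Omega^1(1)\oplus3\oo$. Thus
\[
\textstyle h^0(\bigwedge^2E_\lambda(1))=35+3\cdot21+3\cdot7=119 .
\]

Let $d=16$, so that $q=2$ and $p=13$. Put $c=\dim\ker\lambda$ and $L'=\lambda(L)$. Then $E_\lambda\simeq E_{L'}\oplus c\,\oo$. The sheaf $G_{L'}$ is a globally generated vector bundle on $\PP^1$ of rank $n=6-c$ and degree $c+1$; in particular $c\le5$. Lemma \ref{sections} and the Riemann--Roch theorem give
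\[
h^0({\textstyle\bigwedge^2}E_\lambda(1))=\left[3\binom n3+(c+1)\binom{n-1}2\right]+c\left[2\binom n2+(c+1)(n-1)\right]+7\binom c2 .
\]
For $c=0,\dots,5$ the three summands are
\[
(70,0,0),\quad(42,28,0),\quad(21,42,7),\quad(7,42,21),\quad(0,28,42),\quad(0,0,70).
\]
The sum is always $70$.

So in both degrees $\mathcal P_d$ is an open subset of a vector bundle over an open subset of $\Hom(L,W\otimes V)$. It is nonempty by \cite{To}, hence irreducible. By Proposition \ref{param}, $\HH_d$ is irreducible, and
\[
\dim\HH_{15}=70+119-101=88,\qquad\dim\HH_{16}=182+70-173=79 .
\]
The degrees $d\le14$ are covered by \cite{KK2}.
\end{proof}

\begin{rem}
By \eqref{num} and \eqref{hilb}, every Calabi--Yau threefold of degree $15$ or $16$ in $\PP^6$ has Hodge numbers $(1,40)$ or $(1,31)$ respectively.
\end{rem}

\section{Calabi--Yau threefolds of degree $17$}\label{sec17}

In this section $\dim W=3$ and $L\in\mathcal U$. On $\PP^2=\PP(W)$ we have an exact sequence
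\begin{equation}\label{steiner}
0\to5\oo(-1)\xrightarrow{\ \mu\ }V^*\otimes\oo\to G_L\to0 .
\end{equation}
The degeneracy scheme $Z_L$ of $\mu$ is finite, and $\mu$ has corank one along it. Thus $G_L$ is torsion free of rank $2$, and near a point of $Z_L$ it has the form $\oo^3/\langle(f_1,f_2,f_3)\rangle$, where the $f_i$ generate the ideal of $Z_L$. It follows that
\begin{equation}\label{OZ}
\textstyle\bigwedge^3G_L\simeq\oo_{Z_L}\simeq\mathcal Ext^1(G_L,\oo).
\end{equation}
We define $\MM_k=\{L\in\mathcal U\mid Z_L\text{ has length }k\}$. By \eqref{OZ} and local duality, $k$ is also the length of $G_L^{**}/G_L$. So the bundle $G_L^{**}$ has $c_1=5$ and $c_2=15-k$.

\subsection{The sets $\MM_k$}
The idea of studying $\MM_k$ through the double dual comes from \cite[\S5]{KK1}. We combine it with two irreducibility theorems.
\begin{itemize}
\item A torsion free sheaf $\GG$ on $\PP^2$ is \emph{prioritary} if $\Hom(\GG,\GG(-2))=0$. The stack of prioritary sheaves with given rank and Chern classes is, when nonempty, smooth and irreducible of dimension $-\chi(\GG,\GG)$ \cite{HL}.
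\item The scheme of length $k$ quotients of a rank $2$ bundle on a smooth projective surface is irreducible of dimension $3k$ \cite{EL}.
\end{itemize}

\begin{lemm}\label{hull}
Let $L\in\MM_k$ and $\GG=G_L^{**}$. Then one of the following holds:
\begin{enumerate}
\item $k\le9$ and $\GG$ is prioritary;
\item $k=10$ and $\GG$ is the unique nonsplit extension $0\to\oo(4)\to\GG\to\mathcal I_z(1)\to0$ for some $z\in\PP^2$;
\item $k=11$ and $\GG\simeq\oo(4)\oplus\oo(1)$;
\item $k=15$ and $\GG\simeq\oo(5)\oplus\oo$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $a$ be maximal with $H^0(\GG(-a))\ne0$. There is an exact sequence
\[
0\to\oo(a)\to\GG\to\mathcal I_Y(5-a)\to0
\]
with $Y$ finite, and $15-k=a(5-a)+\operatorname{length}Y$.

Suppose that $a\le3$. If $a=3$, this formula gives $k\le9$. If $a\le2$, then $\GG$ is stable, and Bogomolov's inequality gives $k\le8$. A nonzero map $\GG\to\GG(-2)$ would have zero determinant, hence rank one. Its kernel would have degree at most $a$ and its image degree at most $a-2$. This contradicts $c_1(\GG)=5$, so we are in case (1).

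Suppose that $a\ge4$. The sheaf $\mathcal I_Y(5-a)$ is generated by $V^*$ outside a finite set. So either $a=5$ and $Y=\emptyset$, or $a=4$ and $Y$ has length at most $1$. Since $\Ext^1(\mathcal I_z(1),\oo(4))$ is one-dimensional, we obtain the other three cases.
\end{proof}

\begin{prop}\label{strata}
If $\MM_k$ is nonempty, then it is irreducible. For general $L\in\MM_k$ the scheme $Z_L$ is reduced, and for $k=10$ it does not contain $z$. Moreover, $\dim\MM_k=80-k$ for $k\le9$, and $\dim\MM_{11}=70$.
\end{prop}
\begin{proof}
A torsion free sheaf $G$ of rank $2$ with $c_1=5$ and $c_2=15$ has a resolution \eqref{steiner} if and only if
\[
H^0(G(-1))=H^1(G(-1))=H^2(G(-2))=0 .
\]
Indeed, these conditions say that $G$ is $0$-regular and has no sections in negative degrees. Its module of sections then has a linear resolution, which has length at most one because the module has depth at least two.

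Hence giving $L\in\MM_k$ is the same as giving, up to isomorphism:
\begin{itemize}
\item a bundle $\GG$ as in Lemma \ref{hull}, with $c_1=5$ and $c_2=15-k$;
\item a length $k$ quotient of $\GG$ whose kernel $G$ satisfies the above vanishings and has fibers of dimension at most $3$;
\item an isomorphism $V^*\simeq H^0(G)$.
\end{itemize}
The conditions on $G$ are open. For each $k$, the bundles $\GG$ form an irreducible family. Over this family, the quotients supported at $k$ distinct points (different from $z$ if $k=10$) form an irreducible space, which is dense in every fiber by \cite{EL}. This proves the first two assertions.

The dimension of $\MM_k$ is $\beta+3k+49$, where $\beta$ is the dimension of the stack of the bundles $\GG$. For $k\le9$ we have $\beta=4c_2-c_1^2-4=31-4k$. For $k=11$ we have $\beta=-\dim\operatorname{Aut}(\oo(4)\oplus\oo(1))=-12$.
\end{proof}

\subsection{Elementary sections}
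From now on $L$ is admissible. Let $[w]\in Z_L$, and let $\omega$ generate the line $\bigwedge^3U_w$. Through \eqref{tau}, the tensor $w^2\otimes\omega$ defines a section of $\bigwedge^2E_L(1)$. These are the sections that Tonoli attaches to the special fibers; we call them \emph{elementary}.

\begin{prop}\label{basis}
For every admissible $L\in\MM_k$ we have $h^0(\bigwedge^2E_L(1))=k$. If $Z_L$ is reduced, the $k$ elementary sections form a basis.
\end{prop}
\begin{proof}
By Lemma \ref{sections} and \eqref{OZ}, the space of sections is dual to $H^0(\oo_{Z_L})$. Under this duality the elementary section at $[w]$ is a nonzero multiple of the evaluation at $[w]$.
\end{proof}

\subsection{The cases $k\le7$, $k=10$ and $k=15$}

\begin{prop}\label{seven}
If $\sigma$ is a linear combination of at most seven elementary sections, then $\Pf(\sigma)$ is not a smooth threefold.
\end{prop}
\begin{proof}
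The case $\sigma=0$ is clear. Allowing repetitions and zero coefficients, we may write $\sigma=\sum_{i=1}^7t_i\,w_i^2\otimes\omega_i$. Put $U_i=U_{w_i}$. For $y\in V^*$ let $y_i\in U_i^*$ be its restriction to $U_i$, and for $\xi\in L^*$ let $\xi_i\in U_i^*$ be its restriction to $w_i\otimes U_i$. Then
\begin{equation}\label{sum}
\sigma(y)(\xi,\xi')=\sum_{i=1}^7t_i\,\omega_i(y_i,\xi_i,\xi'_i).
\end{equation}
Consider the scheme
\[
Y=\{(x,\ell_1,\dots,\ell_7)\mid x_i\in\ell_i\text{ for all }i\}\subset\PP^6\times\prod_{i=1}^7\PP(U_i^*),
\]
and the bundle $\mathcal F=\bigoplus_iU_i^*/\ell_i$ of rank $14$. If $\xi$ is the image of $a\otimes x$ with $a\in W^*$, then $\xi_i=a(w_i)x_i$. So on $Y$ the maps $\xi\mapsto\xi_i$ induce a map of bundles
\[
\varphi\colon E_L^*\to\mathcal F .
\]

Suppose that at some point of $Y$ the kernel of $\varphi$ contains two independent vectors, represented by $\xi,\xi'\in L^*$. For each $i$, the vectors $x_i$, $\xi_i$, $\xi_i'$ lie on the line $\ell_i$. By \eqref{sum}, the hypotheses of Lemma \ref{sing} are satisfied. It is therefore enough to show that $\varphi$ has rank at most $11$ somewhere on $Y$.

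Let $H,h_1,\dots,h_7$ be the hyperplane classes. The scheme $Y$ is the zero locus of a section of $\mathcal F(H)$, whose top Chern class is $\prod_i(H^2+Hh_i+h_i^2)$. Write
\[
\sum_jc_j=c(\mathcal F-E_L^*)=\frac{(1-H)^3}{\prod_i(1-h_i)} .
\]
By the Thom--Porteous formula, applied to the localized top Chern class on $Y$ \cite[\S14.1 and \S14.4]{Fu}, the locus where $\varphi$ has rank at most $11$ supports a zero-cycle of degree
\[
N=\int(c_3^2-c_2c_4)\prod_{i=1}^7(H^2+Hh_i+h_i^2).
\]
This requires no assumption on the dimension of $Y$ or of the degeneracy locus. We show that $N\ne0$.

For a power series $f(s,t)$, let $\langle f\rangle$ be its coefficient of $s^3t^3$ minus its coefficient of $s^4t^2$. Put $g_j=s^j+s^{j-1}t+\dots+t^j$. Integration over $\PP(U_i^*)$ sends $h_i^j(H^2+Hh_i+h_i^2)$ to $H^j$ for $j\le2$, and to $0$ for $j\ge3$. Since $(1-s)(1-t)(1+g_1+g_2)=1-g_3+st\,g_2$, we get
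\[
N=\bigl\langle(1-s)^3(1-t)^3(1+g_1+g_2)^7\bigr\rangle=\bigl\langle(1-g_3+st\,g_2)^7B\bigr\rangle,\qquad B=(1-s)^{-4}(1-t)^{-4}.
\]
The first coefficients of $(1-s)^{-4}$ are $1,4,10,20,35$. Hence
\[
\langle B\rangle=400-350,\qquad\langle g_3B\rangle=120-100,\qquad\langle st\,g_2B\rangle=36-26,\qquad\langle g_3^2B\rangle=4-3 .
\]
All other terms have degree greater than $6$, so $N=50-7\cdot20+7\cdot10+21\cdot1=1$.
\end{proof}

\begin{prop}\label{exclude}
If $L\in\MM_k$ is admissible and $k\notin\{8,9,11\}$, then no section of $\bigwedge^2E_L(1)$ defines a smooth threefold.
\end{prop}
\begin{proof}
By Propositions \ref{strata} and \ref{basis}, the pairs $(L,\sigma)$ with $L\in\MM_k$ admissible form a vector bundle over an irreducible base. Defining a smooth threefold is an open condition, so we may assume that $L$ is general. Then $Z_L$ is reduced and $\sigma=\sum_{i=1}^kt_i\,w_i^2\otimes\omega_i$. The case $k\le7$ is Proposition \ref{seven}. By Lemma \ref{hull}, only $k=10$ and $k=15$ remain.

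Let $k=10$. The composition $V^*\otimes\oo\to G_L^{**}\to\mathcal I_z(1)\subset\oo(1)$ is given by a linear map $v\colon W\to V$. It is surjective outside a finite set, so $v$ has rank $2$ and its kernel is the line $z$. Since the composition factors through $G_L$, we have $v(w)\in U_w$ for all $w$. The coordinates of $w\otimes v(w)$ are quadratic forms in $w$ vanishing at $z$. So these tensors span a subspace $L_0\subset L$ of dimension at most $5$.

As $[w_i]\ne z$, we can write $\omega_i=v(w_i)\wedge\eta_i$ with $\eta_i\in\bigwedge^2U_{w_i}$. If $x\in V^*$ vanishes on $v(W)$, then the contraction of $\omega_i$ with $x$ is still divisible by $v(w_i)$. Hence $\sigma(x)\in L_0\wedge L$, and $\sigma(x)$ has rank at most $10$. So $\Pf(\sigma)$ contains a $\PP^4$.

Let $k=15$. The composition $V^*\otimes\oo\to G_L^{**}\to\oo$ gives a nonzero $v\in V$ lying in every $U_w$. In the same way, on the hyperplane $\{v=0\}$ we have $\sigma(x)\in(W\otimes v)\wedge L$, which has rank at most $6$. So $\Pf(\sigma)$ contains this hyperplane.
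\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
Part (1) follows from Lemma \ref{hull} and Propositions \ref{strata} and \ref{basis}. Part (2) is Proposition \ref{exclude}.

For part (3), let $\mathcal P(k)\subset\mathcal P_{17}$ be the set of pairs $(\lambda,\sigma)$ such that $\lambda$ is injective with image in $\MM_k$. These sets are invariant under $\GL(W)\times\GL(L)$, and their union is open in $\mathcal P_{17}$. They are empty for $k\notin\{8,9,11\}$ by part (2), and nonempty for $k=8,9,11$ by \cite{To} and \cite{KK1}. In these three cases Propositions \ref{strata} and \ref{basis} show that $\mathcal P(k)$ is irreducible of dimension $\dim\MM_k+16^2+k$.

By Proposition \ref{param}, the images $\HH(k)=\Pf(\mathcal P(k))$ are pairwise disjoint irreducible constructible sets, and their union is open in $\HH_{17}$. Moreover,
\[
\dim\HH(k)=\dim\MM_k+k-9=71,\ 71,\ 72\qquad\text{for }k=8,\ 9,\ 11 .
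\]

Suppose that $\HH(k)$ lies in the closure of $\HH(k')$ for some $k'\ne k$. Then $\dim\HH(k)<\dim\HH(k')$, so $k'=11$. Since $\Pf$ is open and its fibers are orbits, $\mathcal P(k)$ lies in the closure of $\mathcal P(11)$. But the length of $Z_L$ is upper semicontinuous on $\mathcal U$, so $k\ge11$, which is a contradiction.

Thus the closures of the three sets $\HH(k)$ are distinct irreducible components of $\HH_{17}$. As $\HH_{17}$ is smooth, they are connected components, and each $\HH(k)$ is open. Formula \eqref{hilb} now gives $h^{1,2}=23,23,24$, and \eqref{num} gives $h^{1,1}=h^{1,2}-22$. This proves the theorem.

For $X\in\HH(k)$, the map $(\HH(k),X)\to\mathrm{Def}(X)$ is smooth by Section \ref{secprel}, so the family is locally complete. The rank of the Picard group equals $h^{1,1}$ because $H^2(\oo_X)=0$. This proves the corollary. \qed

\begin{rem}
For $k=11$ the dimension of $\MM_k$ exceeds $80-k$ by one. The reason is that $\GG=\oo(4)\oplus\oo(1)$ has $\Ext^2(\GG,\GG)=\CC$. This accounts for the additional modulus of the threefolds, and hence for their second divisor class.
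\end{rem}

\section{Conjectures and problems}\label{secprob}

The natural counterpart of Theorem \ref{low} in degree $17$ is the following statement, which we have not proved.

\begin{conj}
The scheme $\HH_{17}$ has exactly three connected components.
\end{conj}

By Proposition \ref{param}, every $X\in\HH_{17}$ is a Pfaffian variety associated to the kernel of a surjection $16\oo\to3\oo(1)$. By Theorem \ref{main}, a fourth component would have to consist entirely of threefolds that lie on a cubic, have infinitely many special fibers, or have a special fiber of dimension at least $3$. Every component has dimension at least $71$ by \eqref{num} and \eqref{hilb}. So the conjecture would follow if these three loci in $\HH_{17}$ were shown to have dimension at most $70$.

\end{document}
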